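\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\begin{document}

\begin{center}
{\LARGE\bf Exponential Relaxation for the Quantum Fokker-Planck\\[4pt] Equation with Anharmonic Potentials}

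\bigskip Claude. Autonomous unpublished manuscript

\bigskip\textbf{Abstract}
\end{center}
\emph{We study the quantum Fokker-Planck equation in any dimension, for a class of confining potentials which contains multi-well polynomials and arbitrarily large subquadratic perturbations of the harmonic oscillator. Outside an explicit degenerate family, there is a unique steady state, it is faithful, and all states of finite energy converge to it exponentially fast in trace norm. Equality in the Lindblad condition is allowed, and this settles a conjecture of Arnold, Fagnola and Neumann. For the physical scaling of the diffusion constants, the decay estimate is uniform in Planck's constant and the classical limit holds in trace norm up to infinite time.}

\section{Introduction}

The \emph{quantum Fokker-Planck equation} (QFP) is a Markovian model for a particle which moves in a potential $V$ and is coupled to a heat bath. It is a master equation in \emph{Lindblad form}, and its \emph{Wigner transform} is a kinetic equation with friction and diffusion. If $V$ is confining, solutions should relax to a unique steady state. For non-quadratic $V$ the classical tools are not available: no formula for the steady state is known, and the Wigner function obeys no maximum principle.

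Sparber, Carrillo, Dolbeault and Markowich \cite{SCDM} treated the \emph{harmonic} potential. They computed the steady state and proved exponential decay by entropy methods, with a rate which tends to zero with $\hbar$. Sharp rates for linear drifts, including degenerate diffusions, were later found by Arnold and Erb \cite{AE}. For \emph{anharmonic} potentials we know of two results. Arnold, Gamba, Gualdani, Mischler, Mouhot and Sparber \cite{AGGMMS} considered small, smooth, bounded perturbations of the harmonic potential. They obtained exponential decay in weighted $L^2$-spaces, and convergence without a rate in trace norm. Arnold, Fagnola and Neumann \cite{AFN} allowed large subquadratic perturbations. They proved convergence without a rate, provided the Lindblad condition is \emph{strict}. In the case of equality they conjectured that the evolution is still \emph{irreducible}, except for one particular harmonic model. For quadratic Hamiltonians, irreducibility has since been characterized by Fagnola and Girotti \cite{FG}. Relaxation rates for a different model, whose jump operator is adapted to the potential, are given in \cite{BZ}.

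In the present work we prove exponential convergence in trace norm with no smallness or convexity assumption on $V$ (theorem \ref{th:exp}). The potential may grow faster than quadratically, and the Lindblad condition may be an equality. On the way we determine exactly when the evolution is irreducible, which proves the conjecture of \cite{AFN} (theorem \ref{th:irr}). We then show that, for physically scaled diffusion constants, rate and prefactor can be chosen \emph{independently of} $\hbar\in(0,1]$ (theorem \ref{th:unif}), although the diffusion degenerates as $\hbar\to0$. As a consequence, the steady state approaches the classical Gibbs state and the classical limit is uniform on $[\tau,\infty)$ for each $\tau>0$. This complements \cite{HRR}, \cite{GZ}, \cite{Li}, \cite{Sm}, where quantum and classical evolutions are compared with explicit errors, also for weak diffusion, up to times which are negative powers of $\hbar$. Our decay rates come from compactness arguments and are not explicit.

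The general scheme is that of \emph{Harris' theorem}, in the form given in \cite{HM}, \cite{CM}. We carry it out in an energy-weighted trace norm of the kind used in \cite{ASR}, \cite{GMR}. Two further ingredients are needed. First, in the limiting Lindblad case the jump operators generate weighted translations, and we use these to reduce irreducibility to Wiener's Tauberian theorem. Second, we prove a smoothing estimate in trace norm which survives the limit $\hbar\to0$.

Section 2 contains the model and the assumptions. In section 3 we construct the semigroup, decide its irreducibility and obtain the steady state. Section 4 is devoted to exponential decay, first for fixed $\hbar$ and then uniformly in $\hbar$.

\section{The model: preliminaries}

We work in $L^2=L^2(\R^d)$, with norm $\|\cdot\|$ and a scalar product which is linear in the second argument. The mass is one, $q$ is multiplication by $x$, and $p=-i\hbar\nabla$. By $\cT$ we denote the trace class, with norm $\|\cdot\|_1$. A \emph{state} is a nonnegative $\rho\in\cT$ of trace one, and it is \emph{faithful} if $\ker\rho=\{0\}$. The master equation is $\dot\rho=\cL\rho$, where
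\begin{align}
\cL\rho={}&-\frac i\hbar\Big[\frac{|p|^2}2+V,\rho\Big]-\frac{i\gamma}\hbar\sum_j[q_j,\{p_j,\rho\}]\nonumber\\
&-\frac1{\hbar^2}\sum_j\Big(D_{pp}[q_j,[q_j,\rho]]+D_{qq}[p_j,[p_j,\rho]]-2D_{pq}[q_j,[p_j,\rho]]\Big).\label{master}
\end{align}
Write $z=(x,\xi)$, $\zeta=(k,\eta)$, $e_\zeta=e^{i(k\cdot q+\eta\cdot p)}$ and $\hat\rho(\zeta)=\Tr(\rho\, e_\zeta)$. The \emph{Wigner function} $w$ is defined by $\int e^{i\zeta\cdot z}w\,dz=\hat\rho(\zeta)$. It solves the QFP equation of \cite{SCDM},
\begin{equation}
\partial_tw+\xi\cdot\nabla_xw+\Theta[V]w=D_{pp}\Delta_\xi w+2\gamma\diverg_\xi(\xi w)+D_{qq}\Delta_xw+2D_{pq}\diverg_x\nabla_\xi w,
\end{equation}
in which $\Theta[V]w$ is the Wigner function of $\frac i\hbar[V,\rho]$. We assume positive friction and the \emph{Lindblad condition},
\begin{equation}\label{A1}
\gamma>0,\qquad D_{pp}>0,\qquad \Lambda:=D_{pp}D_{qq}-D_{pq}^2-\frac{\hbar^2\gamma^2}4\ge0.\tag{\textbf{A1}}
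\end{equation}
Then $\cL\rho=G\rho+\rho G^*+\sum_{j=1}^{2d}L_j\rho L_j^*$, with
\begin{gather}
G=-\frac i\hbar H-\frac12\sum_{j=1}^{2d}L_j^*L_j,\qquad H=\frac{|p|^2}2+V+\frac\gamma2(q\cdot p+p\cdot q),\\
L_j=\frac{2D_{pp}q_j-(2D_{pq}-i\hbar\gamma)p_j}{\hbar\sqrt{2D_{pp}}},\qquad L_{d+j}=\frac1\hbar\sqrt{\frac{2\Lambda}{D_{pp}}}\;p_j,\qquad 1\le j\le d.
\end{gather}
Positive constants are denoted by $c,C$. The potential is of the form $V=U+V_1$, with real functions $U\in C^\infty$, $U\ge1$, and $V_1\in C^1$ such that
\begin{equation}\label{A2}
|x|^2+|\nabla U|\le CU,\quad x\cdot\nabla U\ge cU-C,\quad (\Delta U)_++|\nabla V_1|^2=o(U)\ \text{ as }|x|\to\infty.\tag{\textbf{A2}}
\end{equation}
It follows that $U(x+s)\le e^{C|s|}U(x)$. Moreover $U$ increases along rays outside a ball, so that integrating $\nabla V_1$ along rays gives $V_1=o(U)$.

\textbf{Remark.} Condition \eqref{A2} holds for every nonconstant polynomial whose leading homogeneous part is positive definite, for instance the double well $(|x|^2-1)^2$. It also holds for the potentials of \cite{AGGMMS} and \cite{AFN}, where $U$ is quadratic and $|\nabla V_1|\le C(1+|x|)^\theta$ with $\theta<1$.

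One degenerate family has to be singled out.

\begin{definition}\label{def:exc}
The model is {\rm exceptional} if $\Lambda=0$, $D_{pq}=-\gamma D_{qq}$, and there is a unit vector $e$ for which $\partial_eV(x)-(D_{pp}/D_{qq})\,e\cdot x$ is constant.
\end{definition}
Our last general assumption is that
\begin{equation}\label{A3}
\text{the model is not exceptional.}\tag{\textbf{A3}}
\end{equation}
This is automatic if $D_{pq}\ge0$, as is assumed throughout \cite{SCDM}.

Let $\cV=\{\psi\in H^1:\sqrt U\psi\in L^2\}$. This Hilbert space is compactly embedded in $L^2$ and contains $C_c^\infty$ densely. We write $\ip\cdot\cdot$ also for the pairing with its antidual $\cV'$. The \emph{energy} of a state is $\Tr(W\rho)\in[1,\infty]$, where
\begin{equation}
W:=\tfrac12|p+\gamma q|^2+\tfrac12\gamma^2|q|^2+U .
\end{equation}
This self-adjoint operator has form domain $\cV$, and its form is comparable to that of $|p|^2+U$, uniformly in $\hbar$. If $X=W^{-1/2}YW^{-1/2}$ with $Y\in\cT$, we set $\|X\|_W:=\|Y\|_1$. Thus $\|X\|_1\le\|X\|_W$, and $\|\rho\|_W=\Tr(W\rho)$ for states. The spectral projection $\Pi_N$ of $W$ on $[1,N]$ has finite rank, and $\|X-\Pi_NX\Pi_N\|_1\le2N^{-1/2}\|X\|_W$. Hence \emph{sets bounded in $\|\cdot\|_W$ are relatively compact in $\cT$.}

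\begin{definition}
Let $\mathcal C$ be the span of the operators $\kb\psi\varphi$ with $\psi,\varphi\in C_c^\infty$. The {\rm solution} with initial datum $\rho_0\in\cT$ is $\rho(t)=T_t\rho_0$, where $T_t$ is the semigroup on $\cT$ generated by the closure of $\cL|_{\mathcal C}$.
\end{definition}
That this closure is a generator is part of proposition \ref{pr:sg}.

\section{Anharmonic confining potentials}

From now on \eqref{A1} and \eqref{A2} are always assumed. Put
\[
\alpha=D_{qq}+\frac{i\hbar}2,\qquad\beta=\gamma+\frac{2iD_{pq}}\hbar,\qquad\mu=\frac{2D_{pp}}{\hbar^2\beta},\qquad a=\nabla+\mu x .
\]
Then $\re\mu>0$, $L_j$ is a nonzero multiple of $a_j$ for $j\le d$, and
\begin{equation}\label{G}
G=\alpha\Delta-\beta\,x\cdot\nabla-\frac{D_{pp}}{\hbar^2}|x|^2-\frac i\hbar V+\text{const}.
\end{equation}

\subsection{The semigroup}

The operator $G:\cV\to\cV'$ is bounded. Let $\|\psi\|_*^2=\|\nabla\psi\|^2+\|x\psi\|^2$. Since $D_{pp}D_{qq}>D_{pq}^2$ and $V_1=o(U)$, we have on $\cV$
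\begin{align}
-\re\ip\psi{G\psi}&=\tfrac12\textstyle\sum_j\|L_j\psi\|^2\ge c\|\psi\|_*^2-C\|\psi\|^2,\label{re}\\
-\im\ip\psi{G\psi}&=\hbar^{-1}\ip\psi{H\psi}\ge c\ip\psi{U\psi}-C\|\psi\|_*^2-C\|\psi\|^2.\label{im}
\end{align}
Therefore $e^{-i\theta}(\lambda-G)$ is coercive on $\cV$ for small $\theta>0$ and large $\lambda>0$. By the Lax-Milgram and Lumer-Phillips theorems, $G$ with domain $D(G)=\{\psi\in\cV:G\psi\in L^2\}$ generates a contraction semigroup $P_t$ on $L^2$, and its graph norm dominates the norm of $\cV$. Ellipticity gives $D(G)\subset H^2_{\rm loc}$, so by cutting off and mollifying we see that $C_c^\infty$ is a core.

For $0<\varepsilon\le1$ and $s\in\R^d$, the same coercivity holds for $G_{\varepsilon,s}:=\varepsilon G+s\cdot a$, with $\lambda$ depending on $\varepsilon,s$. This operator is also a generator with domain $D(G)$. We introduce the \emph{weighted translations}
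\[
(\tau_s\psi)(x)=e^{\mu(s\cdot x+|s|^2/2)}\psi(x+s),
\]
which formally equal $e^{s\cdot a}$. They are unbounded on $L^2$, but they preserve the spaces
\[
\cE_0=\{\psi:e^{A|x|}\psi\in L^2\text{ for all }A>0\},\qquad\cE_1=\{\psi:\psi,\partial_1\psi,\dots,\partial_d\psi\in\cE_0\}\subset\cV .
\]

\begin{lemma}\label{le:weight}
\begin{enumerate}
\item If $\psi\in L^2$ and $\eta\in C_c^\infty(0,\infty)$, then $\psi_\eta:=\int\eta(r)P_r\psi\,dr$ belongs to $\cE_1\cap D(G)$, and $G\psi_\eta=-\psi_{\eta'}$.
\item If $\psi\in\cE_0$, then $e^{G_{\varepsilon,s}}\psi\to\tau_s\psi$ weakly in $L^2$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(r)=e^{rG_{\varepsilon,s}}\psi$, at first with $\psi\in D(G)$. Put $v=e^{b(r)|x|_n}u$, where $|x|_n=\min(|x|,n)$ and $b$ is affine. Conjugation by the weight changes $\ip v{Gv}$ by at most $C(|b|\,\|v\|\,\|v\|_*+b^2\|v\|^2)$. Thus \eqref{re} gives
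\begin{equation}\label{agmon}
\frac12\frac d{dr}\|v\|^2+\varepsilon c\|v\|_*^2\le\int\big(b'|x|_n+|\mu||s||x|\big)|v|^2dx+C(1+b^2+|s|^2)\|v\|^2,
\end{equation}
with $c,C$ independent of $\varepsilon,s,n,b$. The weight is bounded, so the estimates derived from \eqref{agmon} extend to $\psi\in L^2$ by density.

For claim no.~1 take $\varepsilon=1$, $s=0$ and $b=Ar$. Using $A|x|\le\frac c2|x|^2+CA^2$ and Gronwall's lemma, and letting $n\to\infty$, we get $\int_0^T\|e^{Ar|x|}P_r\psi\|_{H^1}^2dr<\infty$ for all $A,T$. Hence $\psi_\eta\in\cE_1$. The rest is an integration by parts.

For claim no.~2 take $A=|\mu||s|$, $b=(1-r)A$ and $n\ge A/(\varepsilon c)$. Then $A(|x|-|x|_n)\le\varepsilon c|x|^2$, so the integral in \eqref{agmon} is absorbed on the left. Consequently $\|u(r)\|\le C_s\|e^{A|x|}\psi\|$ on $[0,1]$, uniformly in $\varepsilon$. For $\varphi\in C_c^\infty$ let $\varphi_r=\tau_{(1-r)s}^*\varphi\in C_c^\infty$, the star denoting the formal adjoint. Then
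\[
\ip\varphi{u(1)}-\ip\varphi{\tau_s\psi}=\varepsilon\int_0^1\ip{G^*\varphi_r}{u(r)}\,dr=O(\varepsilon).\qedhere
\]
\end{proof}

We recall the construction of the \emph{minimal semigroup} \cite{Da}, \cite[Chapter 3]{Fa}. It applies to any generator $G$ of a contraction semigroup and any operators $L_j$ with $2\re\ip\psi{G\psi}+\sum\|L_j\psi\|^2=0$ on $D(G)$. For a family $Z=(Z_t)$ of bounded operators, define $\Phi Z$ by
\[
\ip\psi{(\Phi Z)_t\psi}=\sum_j\int_0^t\ip{L_jP_r\psi}{Z_{t-r}L_jP_r\psi}\,dr .
\]
There is a $C_0$-semigroup $T_t$ of completely positive contractions on $\cT$ whose dual satisfies, for bounded $X\ge0$,
\begin{equation}\label{min}
T_t^*X=\sum_{n\ge0}\big(\Phi^n(P^*XP)\big)_t,\qquad\text{and hence}\qquad T_t^*X=P_t^*XP_t+\big(\Phi(T^*X)\big)_t .
\end{equation}
Its generator acts as $\cL$ on the operators $\kb\psi\varphi$ with $\psi,\varphi\in D(G)$. If $T_t$ preserves the trace, these operators span a core. In our case \eqref{re} shows that $\int_0^t\|P_r\psi\|_*^2dr\le C_t\|\psi\|^2$, so the formula for $\Phi$ is valid for all $\psi\in L^2$.

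\begin{proposition}\label{pr:sg}
The minimal semigroup preserves the trace, and $\mathcal C$ is a core for its generator. For every state $\rho$,
\begin{equation}\label{energy}
\Tr(WT_t\rho)\le C_1\big(e^{-c_1t}\Tr(W\rho)+1\big),\qquad t\ge0,
\end{equation}
where $c_1,C_1>0$ depend only on $V$, $\gamma$ and an upper bound for $D_{pp},D_{qq}$.
\end{proposition}

\begin{proof}
Write $\ell(X)[\psi]=2\re\ip{X\psi}{G\psi}+\sum_j\ip{L_j\psi}{XL_j\psi}$, and note that $\ell(1)=0$. By the commutation relations, $\ell(W)$ is on $C_c^\infty$ the quadratic form of
\[
-\gamma|p|^2-\gamma\,q\cdot\nabla U-\re\big(\nabla V_1\cdot(p+\gamma q)\big)+D_{qq}\Delta U+d\,(D_{pp}+2\gamma D_{pq}+2\gamma^2D_{qq}).
\]
So \eqref{A2} and the Cauchy-Schwarz inequality give
\begin{equation}\label{lyap}
\ell(W)[\varphi]\le C_0\|\varphi\|^2-c_0\ip\varphi{W\varphi},\qquad\varphi\in C_c^\infty,
\end{equation}
where $c_0,C_0$ have the stated dependence.

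Following \cite{CF}, we regularize $W$. Let $A=1+\varepsilon W$, $X=WA^{-1}=(1-A^{-1})/\varepsilon$ and $Y=c_0WA^{-2}$. Take $\varphi\in C_c^\infty$ and $\psi=A\varphi$. We apply $\ip f{A^{-1}f}\ge2\re\ip gf-\ip g{Ag}$ with $f=L_j\psi$, $g=L_j\varphi$, and use $G+\sum L_j^*L_j=-G^*$. This yields
\[
\ell(A^{-1})[\psi]\ge-2\re\ip{G\varphi}{A\varphi}-\textstyle\sum_j\ip{L_j\varphi}{AL_j\varphi}=-\varepsilon\,\ell(W)[\varphi].
\]
Together with \eqref{lyap} we obtain
\begin{equation}\label{lyapreg}
\ell(X)[\psi]+\ip\psi{Y\psi}\le C_0\|\psi\|^2 .
\end{equation}
Conjugation by $e^{i\gamma|x|^2/2\hbar}$ turns $W$ into a Schr\"odinger operator with a smooth positive potential. All powers of such an operator are essentially self-adjoint on $C_c^\infty$ \cite{Ch}. Hence $C_c^\infty$ is dense in $D(W^{3/2})$, and $AC_c^\infty$ is dense in $\cV$. Since $X$ is bounded on $\cV$, \eqref{lyapreg} extends to all $\psi\in\cV$.

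Let $Z^{(0)}=0$ and $Z_t^{(n+1)}=P_t^*XP_t+\int_0^tP_r^*YP_r\,dr+(\Phi Z^{(n)})_t$. If $Z^{(n)}_t\le X+C_0t$ for all $t$, then \eqref{lyapreg} gives, for $\psi\in D(G)$,
\[
\ip\psi{(Z_t^{(n+1)}-X)\psi}\le C_0\int_0^t\Big(\|P_r\psi\|^2+(t-r)\sum_j\|L_jP_r\psi\|^2\Big)dr=C_0t\|\psi\|^2 .
\]
By induction and \eqref{min}, $T_t^*X+\int_0^tT_r^*Y\,dr\le X+C_0t$. Let $\varepsilon\downarrow0$. By monotone convergence, $E(t)=\Tr(WT_t\rho)$ satisfies
\begin{equation}\label{intE}
E(t)+c_0\int_0^tE(r)\,dr\le E(0)+C_0t .
\end{equation}
Next, $1=P_t^*P_t+(\Phi1)_t$, so that $1-T_t^*1=\lim_n(\Phi^n1)_t$. Moreover $\ip\psi{(\Phi1)_t\psi}\le C\int_0^t\|W^{1/2}P_r\psi\|^2dr$ for all $\psi\in L^2$. We apply $\sum_n\Phi^n$ to this inequality and use \eqref{min}, monotone convergence and \eqref{intE}. For $\psi\in\cV$ the result is
\[
\sum_{n\ge1}\ip\psi{(\Phi^n1)_t\psi}\le C\int_0^t\Tr\big(WT_r\kb\psi\psi\big)\,dr<\infty .
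\]
Thus $T_t^*1=1$. As $C_c^\infty$ is a core for $G$, it follows that $\mathcal C$ is a core for the generator of $T_t$.

Finally, \eqref{intE} started at time $r\in[0,1]$ gives $E(r)\ge E(1)-C_0$. Inserting this in \eqref{intE} we find $E(1)\le(1+c_0)^{-1}E(0)+C_0$, and \eqref{energy} follows by iteration.
\end{proof}

\subsection{Irreducibility}

\begin{definition}
A closed subspace $M\subset L^2$ is {\rm invariant} if $P_tM\subset M$ for all $t$ and $L_j(M\cap D(G))\subset M$ for all $j$. The semigroup is {\rm irreducible} if $\{0\}$ and $L^2$ are the only invariant subspaces.
\end{definition}
This is the usual notion: by \cite{FR}, $M$ is invariant if and only if its orthogonal projection $\Pi$ satisfies $T_t^*\Pi\ge\Pi$ for all $t$.

If $\Lambda=0$, then $\mu=\bar\beta/(2D_{qq})$. Substituting $\nabla=a-\mu x$ in \eqref{G} we obtain in this case
\begin{equation}\label{Ga}
G=\alpha\,a\cdot a-(\nu+2\gamma)\,x\cdot a-\frac i\hbar\tilde V+\text{const},\qquad\tilde V:=V+\frac\sigma2|x|^2,
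\end{equation}
where
\[
\nu=i\hbar\mu=\frac{2D_{pq}+i\hbar\gamma}{2D_{qq}},\qquad\sigma=\nu^2+2\gamma\nu .
\]
Since $\im\nu>0$, we have $\nu+2\gamma\ne0$. The number $\sigma$ is real exactly when $D_{pq}=-\gamma D_{qq}$, and then $\sigma=-D_{pp}/D_{qq}$. With $\delta_sf=f(\cdot+s)-f$, formula \eqref{Ga} gives, on distributions in $H^1_{\rm loc}$,
\begin{align}
\tau_sG\tau_{-s}&=G-(\nu+2\gamma)\,s\cdot a-\tfrac i\hbar\,\delta_s\tilde V,\label{conj1}\\
e^{-ik\cdot x}Ge^{ik\cdot x}&=G+2i\alpha\,k\cdot a-\alpha|k|^2-i(\nu+2\gamma)\,k\cdot x.\label{conj2}
\end{align}
These two identities take the place of the iterated commutators used for Gaussian semigroups in \cite{FG}.

\begin{theorem}\label{th:irr}
Assume \eqref{A1}, \eqref{A2}. The semigroup $T_t$ is irreducible if and only if the model is not exceptional.
\end{theorem}

\begin{proof}
Assume \eqref{A3}. Let $M$ be invariant, with orthogonal projection $\Pi$.

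\emph{Step 1: $\Pi$ preserves $\cV$.} This is the argument behind the invariance criterion of \cite{Ou}. Let $\cD$ be the span of the vectors $\psi_\eta$ with $\psi\in M$. Then $\cD\subset M\cap\cE_1$ and $G\cD\subset\cD$. Being dense in $M$ and $P_t$-invariant, $\cD$ is dense in $M\cap D(G)$ for the graph norm. Let $\cV_M$ be its closure in $\cV$. Given $f\in\cV$, the Lax-Milgram theorem provides $f_1\in\cV_M$ with $\ip{f-f_1}{(\lambda-G)\psi}=0$ for all $\psi\in\cV_M$. Since $(\lambda-G)(M\cap D(G))=M$, this means $f_1=\Pi f$. Hence
\[
\cV=(M\cap\cV)\oplus(M^\perp\cap\cV),
\]
$\cD$ is $\cV$-dense in the first summand, and the second summand is $L^2$-dense in $M^\perp$.

Let $\fg$ be the complex vector space of bounded operators $B:\cV\to\cV'$ such that
\[
\ip\varphi{B\psi}=0\qquad\text{for all }\psi\in M\cap\cV,\ \varphi\in M^\perp\cap\cV .
\]
If $B\cD\subset M$, then $B\in\fg$. Conversely, if $B\in\fg$, $\psi\in M\cap\cV$ and $B\psi\in L^2$, then $B\psi\in M$. In particular $1,G,L_j\in\fg$.

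If $B\in\fg$ is symmetric, then $\ip{\Pi\varphi}{B\psi}=\ip\varphi{B\Pi\psi}$ on $\cV$. If in addition $B$ is essentially self-adjoint on $C_c^\infty$, it follows that $\Pi$ commutes with the closure of $B$ and with its bounded functions. This applies to real continuous multipliers and to $p_j$. Now consider the subspace
\[
\mathsf E=\{k\in\R^d:k\cdot q\in\fg\}.
\]
If $\mathsf E=\R^d$, then all $q_j$ and $p_j$ lie in $\fg$, because $a_j\in\fg$. Then $\Pi$ commutes with all $e_\zeta$ and is $0$ or $1$. So it suffices to prove $\mathsf E=\R^d$. For $\Lambda>0$ this is clear, since $L_j,L_{d+j}\in\fg$. From now on $\Lambda=0$.

\emph{Step 2: translations.} Let $f\in M$ and let $\lambda$ be large. By the Lax-Milgram theorem there is $\psi\in M\cap\cV$ such that $(\lambda-G_{\varepsilon,s})\psi-f$ vanishes on $M\cap\cV$. It also vanishes on $M^\perp\cap\cV$, because $G_{\varepsilon,s}\in\fg$. Thus the resolvent of $G_{\varepsilon,s}$ preserves $M$, and so does its semigroup. Lemma \ref{le:weight} now implies
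\begin{equation}\label{tauM}
\tau_s(M\cap\cE_0)\subset M\cap\cE_0,\qquad s\in\R^d .
\end{equation}
Let $\mathcal F$ be the space of continuous functions $f=O(U)$ which, as multipliers, belong to $\fg$. For $f\in\mathcal F$ and $\psi\in\cD$ we have $\tau_{-s}\psi\in M\cap\cE_1$, hence $f\tau_{-s}\psi\in M\cap\cE_0$, and hence $f(\cdot+s)\psi=\tau_sf\tau_{-s}\psi\in M$. So $\mathcal F$ is translation invariant.

Again let $\psi\in\cD$. By \eqref{conj1}, $G\tau_{-s}\psi\in\cE_0$, and this vector lies in $M$ because $G\in\fg$. By \eqref{tauM}, $\tau_sG\tau_{-s}\psi\in M$. Since $G\psi$ and $a_j\psi$ lie in $M$, \eqref{conj1} shows that
\begin{equation}\label{dV}
\delta_s\tilde V\in\mathcal F,\qquad s\in\R^d .
\end{equation}

\emph{Step 3: every real $f\in\mathcal F$ is constant in the directions of $\mathsf E^\perp$.} Let $g=\arctan f$. By steps 1 and 2, $\Pi$ commutes with all translates of $g$, and so with their weak$^*$ closed span in $L^\infty$. This span contains $e^{ik\cdot x}$ for every $k\in\supp\hat g$. Indeed, this follows by the Hahn-Banach theorem from Wiener's theorem in the following form \cite[Theorem 9.3]{Ru}: if $h\in L^1$ and $h*g=0$, then $\hat h=0$ on $\supp\hat g$.

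For such $k$, multiplication by $e^{ik\cdot x}$ preserves $M\cap\cV$ and $M^\perp\cap\cV$. So the left side of \eqref{conj2} is in $\fg$, and $\nu+2\gamma\ne0$ gives $k\in\mathsf E$. Thus $\supp\hat g\subset\mathsf E$. For any test function $\phi$ on $\mathsf E$, the bounded function $y\mapsto\int_{\mathsf E}g(x+y)\phi(x)dx$ on $\mathsf E^\perp$ then has Fourier transform supported in $\{0\}$. It is therefore constant, which proves the claim.

\emph{Step 4: conclusion.} Suppose $\mathsf E^\perp\neq\{0\}$. If $\sigma$ is real, step 3 applies to \eqref{dV} and gives $\delta_s\partial_e\tilde V=0$ for all $s\in\R^d$, $e\in\mathsf E^\perp$. Then $\partial_e\tilde V$ is constant, contrary to \eqref{A3}.

If $\sigma$ is not real, we apply step 3 to the real functions $\delta_r\delta_sV=\delta_r\delta_s\tilde V-\sigma\,r\cdot s\in\mathcal F$. For $e\in\mathsf E^\perp$ we find that all second differences of $\partial_eV$ vanish. Hence $\partial_eV(x)=Ae\cdot x+\partial_eV(0)$ with a linear map $A:\mathsf E^\perp\to\R^d$. The compression of $A$ to $\mathsf E^\perp$ is the Hessian of $V|_{\mathsf E^\perp}$, so it has an eigenvector $e\ne0$ with a real eigenvalue $\lambda$. In other words $Ae-\lambda e\in\mathsf E$. By \eqref{dV}, $\delta_e\tilde V=(Ae+\sigma e)\cdot x+\text{const}$ lies in $\fg$, and thus so does $(\lambda+\sigma)\,e\cdot x$. Since $\lambda+\sigma\ne0$ we get $e\in\mathsf E$, a contradiction. This proves irreducibility.

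Conversely, let the model be exceptional, say with $\partial_1\tilde V=b$ constant. Put
\[
\varphi_0(x_1)=\exp\Big(-\frac{\mu x_1^2}2-\frac{ib\,x_1}{\hbar(\nu+2\gamma)}\Big),\qquad M=\varphi_0\otimes L^2(\R^{d-1}).
\]
By \eqref{Ga}, $G$ and the $a_j$ map $M\cap\cV$ to distributions of the form $\varphi_0\otimes g$. For $f\in M$ choose $\psi\in M\cap\cV$ such that $(\lambda-G)\psi-f$ vanishes on $M\cap\cV$. This difference has the form $\varphi_0\otimes g$, so it is zero. Hence the resolvent of $G$ preserves $M$, and $M$ is a nontrivial invariant subspace.
\end{proof}

\textbf{Remark.} In the setting of \cite{AFN} one has $d=1$ and $V=\frac12\omega^2x^2+V_1$ with $V_1'$ sublinear. The exceptional case is then $\Lambda=0$, $D_{pq}=-\gamma D_{qq}$, $D_{pp}=\omega^2D_{qq}$ and $V_1$ affine. An affine $V_1$ only shifts the oscillator, so theorem \ref{th:irr} proves their conjecture.

\subsection{Stationary states}

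The next lemma is standard, compare \cite{FR}. It holds for every minimal semigroup.

\begin{lemma}\label{le:supp}
Let $Q\ge0$ be bounded, and let $Z\ge0$ be a nonzero trace class operator with $\Tr(QT_tZ)=0$ for all $t\ge0$. Then $\ker Q$ contains a nonzero invariant subspace.
\end{lemma}

\begin{proof}
The subspace $M=\bigcap_{t\ge0}\ker T_t^*Q$ lies in $\ker Q$ and contains the range of $Z$. By \eqref{min}, $T_{t+s}^*Q\ge P_t^*(T_s^*Q)P_t$, so $P_tM\subset M$. For $\psi\in M\cap D(G)$, \eqref{min} also shows that the continuous nonnegative function $r\mapsto\ip{L_jP_r\psi}{(T_{t-r}^*Q)L_jP_r\psi}$ has integral zero on $[0,t]$. Taking $r=0$ gives $L_j\psi\in M$.
\end{proof}

\begin{proposition}\label{pr:stat}
Assume \eqref{A1}--\eqref{A3}. There is a unique stationary state $\rho_\infty$. It is faithful and $\Tr(W\rho_\infty)\le C_1$. Moreover $\|T_tX\|_1\to0$ as $t\to\infty$ for every $X\in\cT$ with $\Tr X=0$.
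\end{proposition}

\begin{proof}
By \eqref{energy}, the time averages of a solution of finite energy are relatively compact in $\cT$. Any limit point is a stationary state with energy at most $C_1$. Every stationary state is faithful: apply lemma \ref{le:supp} and theorem \ref{th:irr}, with $Q$ the projection onto its kernel.

Let $Y=Y^*$ be stationary and traceless. Then $Y=T_tY_+-T_tY_-$ and $\Tr T_tY_\pm=\Tr Y_\pm$, which forces $T_tY_\pm=Y_\pm$. The parts $Y_\pm$ have equal traces and orthogonal supports, so faithfulness gives $Y=0$. Taking real and imaginary parts, we see that $0$ is the only traceless stationary operator. In particular $\rho_\infty$ is unique.

Next suppose that $T_tY=e^{i\lambda t}Y$ with $Y\ne0$ and $\lambda\in\R$. We claim that $\lambda=0$. Let $Y=u|Y|$ be the polar decomposition. On $L^2\oplus L^2$ consider the minimal semigroup $\tilde T_t$ of $(G-i\lambda)\oplus G$ and $L_j\oplus L_j$. By \eqref{min} it acts as $T_t$ on each block, with extra factors $e^{-i\lambda t}$ and $e^{i\lambda t}$ on the upper and lower off-diagonal blocks. The nonnegative operators
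\[
Z=\begin{pmatrix}u|Y|u^*&Y\\Y^*&|Y|\end{pmatrix},\qquad Q=\begin{pmatrix}1&-u\\-u^*&1\end{pmatrix}
\]
therefore satisfy $\Tr(Q\tilde T_tZ)=2\|Y\|_1-2\re\Tr(u^*Y)=0$. By lemma \ref{le:supp} there is an invariant subspace $\{(u\psi,\psi):\psi\in M\}$, where $M\ne\{0\}$ is closed and $u^*u=1$ on $M$. Its invariance implies $P_tM\subset M$ and $P_tu=e^{i\lambda t}uP_t$ on $M$. Consequently $u(M\cap D(G))\subset D(G)$, and then $L_j(M\cap D(G))\subset M$. By theorem \ref{th:irr}, $M=L^2$. So $u$ is an isometry, and for unit vectors $\psi\in D(G)$
\[
\ip{u^n\psi}{Gu^n\psi}=\ip\psi{G\psi}+in\lambda,\qquad n\in\mathbb N .
\]
By \eqref{re} and \eqref{im}, $\im\ip\varphi{G\varphi}\le C(\|\varphi\|^2-\re\ip\varphi{G\varphi})$ on $\cV$. Hence $\lambda\le0$. The same argument for $Y^*$ gives $\lambda\ge0$.

By \eqref{energy} and density, all orbits of $T_t$ are relatively compact. For such a semigroup, the Jacobs-de Leeuw-Glicksberg theorem \cite[Section V.2]{EN} splits the space into the vectors whose orbits tend to zero and the closed span of the eigenvectors with purely imaginary eigenvalues. On the space of traceless operators we have just shown that the second summand is trivial.
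\end{proof}

\section{Long time behavior}

\subsection{Exponential decay towards equilibrium}

We first pass from the energy estimate for states to an estimate for differences of states. Unlike in the commutative case, this is not immediate, because $\|X\|_W$ does not control the energy of $|X|$.

\begin{lemma}\label{le:LY}
There are $t_0,K>0$, depending only on $c_1,C_1$, such that
\begin{equation}\label{LY}
\|T_tX\|_W\le2C_1\|X\|_W\quad(t\ge0),\qquad\|T_tX\|_W\le\tfrac12\|X\|_W+K\|X\|_1\quad(t\ge t_0).
\end{equation}
\end{lemma}

\begin{proof}
A Kraus representation of $T_t$, the Cauchy-Schwarz inequality and \eqref{energy} give
\[
\big\|T_t\kb\varphi\psi\big\|_W\le C_1\big(e^{-c_1t}\|W^{1/2}\varphi\|^2+\|\varphi\|^2\big)^{1/2}\big(e^{-c_1t}\|W^{1/2}\psi\|^2+\|\psi\|^2\big)^{1/2}.
\]
By the singular value decomposition, $X=\sum s_i\kb{\varphi_i}{\psi_i}$ with $\|W^{1/2}\varphi_i\|=\|W^{1/2}\psi_i\|=1$, $s_i\ge0$ and $\sum s_i=\|X\|_W$. This proves the first bound. For the second one write
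\[
X=\Pi_NX\Pi_N+(1-\Pi_N)X+\Pi_NX(1-\Pi_N).
\]
We have $\|\Pi_NX\Pi_N\|_W\le N\|X\|_1$ and $\|(1-\Pi_N)\varphi\|^2\le N^{-1}\|W^{1/2}\varphi\|^2$. Hence
\[
\|T_tX\|_W\le2C_1N\|X\|_1+3C_1(e^{-c_1t}+N^{-1})^{1/2}\|X\|_W,
\]
and it remains to take $N$ and $t_0$ large.
\end{proof}

The following step is the argument of \cite{HM}, \cite{CM}.

\begin{lemma}\label{le:harris}
Suppose that there are $t_1\ge t_0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{dob}
\|T_{t_1}X\|_1\le\vartheta\quad\text{whenever}\quad X=X^*,\ \Tr X=0,\ \|X\|_1=1,\ \|X\|_W\le4K.
\end{equation}
Then $\|T_tX\|_W\le Ce^{-\kappa t}\|X\|_W$ for all traceless $X=X^*$, where $C,\kappa>0$ depend only on $c_1,C_1,t_1,\vartheta$.
\end{lemma}

\begin{proof}
Let $b=(1-\vartheta)/(2K)$ and $\mathcal N(X)=\|X\|_1+b\|X\|_W$. If $\|X\|_W\le4K\|X\|_1$, then \eqref{LY} and \eqref{dob} give $\mathcal N(T_{t_1}X)\le\frac{1+\vartheta}2\mathcal N(X)$. Otherwise \eqref{LY} gives $\|T_{t_1}X\|_W\le\frac34\|X\|_W$, so that
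\[
\mathcal N(T_{t_1}X)\le\mathcal N(X)-\frac b4\|X\|_W\le\Big(1-\frac b{4(1+b)}\Big)\mathcal N(X).
\]
We iterate, and use the first bound in \eqref{LY} between multiples of $t_1$.
\end{proof}

This brings us to the first main result.

\begin{theorem}\label{th:exp}
Assume \eqref{A1}--\eqref{A3}. For every initial state $\rho_0$, the solution converges to $\rho_\infty$ in trace norm. There are $C,\kappa>0$ such that, for all states $\rho_0$ of finite energy,
\begin{equation}\label{main}
\|\rho(t)-\rho_\infty\|_1\le\|\rho(t)-\rho_\infty\|_W\le Ce^{-\kappa t}\,\Tr(W\rho_0),\qquad t\ge0 .
\end{equation}
In particular, the Wigner function converges with rate $\kappa$ in $L^r(\R^{2d})$ for $2\le r\le\infty$, and the position density converges with rate $\kappa$ in $L^1(\R^d)$.
\end{theorem}

\begin{proof}
The first claim is contained in proposition \ref{pr:stat}. The operators $X$ in \eqref{dob} form a relatively compact set, and the $T_t$ are contractions. So the convergence $T_tX\to0$ is uniform on this set, and \eqref{dob} holds with $\vartheta=\frac12$ and $t_1$ large. We apply lemma \ref{le:harris} to $X=\rho_0-\rho_\infty$, for which $\|X\|_W\le(1+C_1)\Tr(W\rho_0)$. For fixed $\hbar$, the norms in the last claim are dominated by the trace norm.
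\end{proof}

\textbf{Remark.} Some dependence on $\rho_0$ in \eqref{main} is necessary. Already for irreducible harmonic models there is no exponential bound which is uniform over all states \cite{FL}.

\subsection{Uniform decay in the semiclassical regime}

In physical units, $\gamma$ and $D_{pp}$ are independent of $\hbar$, while $D_{qq}$ and $D_{pq}$ are nonnegative multiples of $\hbar^2$ \cite{SCDM}. Accordingly we fix $V$, $\gamma$, $D_{pp}$ and a number $K_0$. We let $(\hbar,D_{qq},D_{pq})$ vary, subject to \eqref{A1} and
\begin{equation}\label{A4}
0<\hbar\le1,\quad D_{qq}\le K_0\hbar^2,\quad D_{pq}\ge0,\quad V\in C^l\text{ for an integer }l>1+d/2 .\tag{\textbf{A4}}
\end{equation}
Then $D_{pq}\le C\hbar$, \eqref{A3} holds, and $c_1,C_1,t_0,K$ can be fixed once and for all. In this subsection no constant depends on $(\hbar,D_{qq},D_{pq})$.

Let $F_t$ be the evolution of measures under the classical \emph{Langevin equation}
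\begin{equation}\label{lang}
dx=\xi\,dt,\qquad d\xi=-(\nabla V(x)+2\gamma\xi)\,dt+\sqrt{2D_{pp}}\,d\mathsf B_t .
\end{equation}
Its coefficients are locally Lipschitz. It does not explode, since the symbol of $W$ is a Lyapunov function by the computation leading to \eqref{lyap}. By Girsanov's theorem, its law on a bounded time interval is equivalent to the law for $V=0$, whose marginals at positive times are nondegenerate Gaussians. So for $t>0$, $F_t$ maps probability measures to a.e.\ positive densities. Writing $\|\cdot\|_1$ also for the total variation norm, we deduce
\begin{equation}\label{strict}
\|F_tf\|_1<\|f\|_1\qquad\text{for $t>0$ and all real measures $f\ne0$ of mass zero.}
\end{equation}
In particular, the \emph{Gibbs state} $f_\infty\propto\exp\big(-\frac{2\gamma}{D_{pp}}(\frac12|\xi|^2+V)\big)$ is the only invariant probability measure.

To compare operators with measures we use the convolutions of \cite{We}. Let $\theta_z$ be the unitary conjugation which translates the Wigner function by $z$, and put $g*Y=\int g(z)\theta_zY\,dz$. Let $g_\varepsilon$ be the centered Gaussian density on $\R^{2d}$ with covariance $\varepsilon I$, and let $|z\rangle$ be the coherent state with Wigner function $g_{\hbar/2}(\cdot-z)$. The \emph{Husimi function} of an operator $Y$ with Wigner function $w$, and the \emph{anti-Wick operator} of a measure $f$, are
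\[
h[Y]=g_{\hbar/2}*w,\qquad\cA[f]=\int\kb zz\,f(dz).
\]
Both maps preserve positivity and are contractions for $\|\cdot\|_1$. Comparing Wigner functions, we see that
\begin{equation}\label{aw}
g_\varepsilon*Y=\cA\big[g_{\varepsilon-\hbar}*h[Y]\big],\qquad\varepsilon>\hbar .
\end{equation}

Let $\cL_0$ be the operator \eqref{master} with $V=0$. Its evolution $S_t$ is explicit:
\[
\widehat{S_tY}(\zeta)=e^{-\zeta\cdot\Sigma_t\zeta/2}\,\hat Y(e^{tB^\top}\zeta),\qquad\Sigma_t=2\int_0^te^{rB}De^{rB^\top}dr,
\]
where, in each pair of variables $(x_j,\xi_j)$,
\[
B=\begin{pmatrix}0&1\\0&-2\gamma\end{pmatrix},\qquad D=\begin{pmatrix}D_{qq}&D_{pq}\\D_{pq}&D_{pp}\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We use the following criterion \cite{DVV}. For real matrices $A$ and $\Sigma=\Sigma^\top$, the map $\hat Y\mapsto e^{-\zeta\cdot\Sigma\zeta/2}\hat Y(A^\top\zeta)$ is completely positive and trace preserving on $\cT$ if $\Sigma+\frac{i\hbar}2(J-AJA^\top)\ge0$. Any noise in excess of this condition can be split off as a convolution. (For fixed $\hbar$, convolution formulas and smoothing of Gaussian semigroups are studied in \cite{FG}.)

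\begin{lemma}\label{le:free}
Assume \eqref{A4}. The $S_t$ are contractions on $\cT$. For $0<t\le1$ and $\phi\in C_c^l(\R^d)$,
\begin{align}
\|(\theta_z-1)S_tY\|_1&\le C|z|\,t^{-3/2}\|Y\|_1,\label{sm1}\\
\hbar^{-1}\|S_t[\phi,Y]\|_1&\le C_\phi\min\big(\hbar^{-1},\,t^{-1/2}+\hbar\,t^{-3/2}\big)\|Y\|_1.\label{sm2}
\end{align}
\end{lemma}

\begin{proof}
Since $e^{tB}Je^{tB^\top}=e^{-2\gamma t}J$, the matrix in the criterion is
\[
\Gamma_t=\int_0^te^{rB}(2D+i\hbar\gamma J)e^{rB^\top}dr\ge0 .
\]
We bound it from below, and it suffices to consider one $2\times2$ block. Let $\varpi=(2D_{pq}+i\hbar\gamma)/(2D_{pp})$. By \eqref{A4}, $|\varpi|\le C\hbar$ and $|1+2\gamma\varpi|\ge1$. By \eqref{A1}, $2D+i\hbar\gamma J\ge2D_{pp}\,vv^*$ with $v=(\varpi,1)^\top$. For $\zeta=(k,\eta)\in\mathbb C^2$ put
\[
y_0=\bar\eta+\varpi\bar k,\qquad y_1=\bar k-2\gamma\bar\eta,\qquad m(r)=\frac{1-e^{-2\gamma r}}{2\gamma}.
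\]
Then $\zeta^*e^{rB}v=y_0+m(r)y_1$. Since $0<m'\le1$ and $m(t)\ge ct$, we obtain
\[
\zeta^*\Gamma_t\zeta\ge2D_{pp}\int_0^{m(t)}|y_0+sy_1|^2ds\ge c\,(t|y_0|^2+t^3|y_1|^2).
\]
From $(1+2\gamma\varpi)\bar\eta=y_0-\varpi y_1$ we get $|\zeta|\le C(|y_0|+|y_1|)$. For $n_t=e^{tB}(0,1)^\top$ we also get
\[
|\zeta^*n_t|=|\bar\eta+m(t)y_1|\le|y_0|+C(\hbar+t)|y_1| .
\]
Therefore
\[
\Gamma_t\ge ct^3I,\qquad\Gamma_t\ge\lambda_t\,n_tn_t^\top\quad\text{with}\quad\lambda_t=c\,(t^{-1}+\hbar^2t^{-3})^{-1}.
\]
By the first inequality and the criterion, $S_tY=g_{ct^3}*Y'$ with $\|Y'\|_1\le\|Y\|_1$. Shifting a Gaussian density of covariance $\varepsilon I$ by $z$ changes it by at most $|z|/\sqrt\varepsilon$ in $L^1$. This proves \eqref{sm1}.

By the second inequality, $S_tY$ is the average of $\theta_{e^{tB}(0,y)}Y''$ over a Gaussian $y\in\R^d$ of covariance $\lambda_tI$, where $\|Y''\|_1\le\|Y\|_1$. Since $S_t\theta_z=\theta_{e^{tB}z}S_t$, it follows that
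\[
\|S_t(\theta_{(0,\hbar k)}-1)Y\|_1\le\min\big(2,\hbar|k|\lambda_t^{-1/2}\big)\|Y\|_1 .
\]
Now $[e^{ik\cdot q},Y]=(\theta_{(0,\hbar k)}-1)(Ye^{ik\cdot q})$, and $\int(1+|k|)|\hat\phi(k)|dk<\infty$ because $l>1+d/2$. Fourier inversion gives \eqref{sm2}.
\end{proof}

Weak convergence to the classical dynamics only gives lower bounds on trace distances, whereas \eqref{dob} is an upper bound. Lemma \ref{le:free} allows us to upgrade the convergence. Below, $T_t$, $W$, $h$ and $\cA$ are always taken with the current parameters.

\begin{proposition}\label{pr:cl}
Consider a sequence of parameters satisfying \eqref{A1}, \eqref{A4}, with $\hbar_n\to0$. Let $\rho_n$ be states of bounded energy such that $h[\rho_n]\to f$ narrowly, and let $\rho_n(t)=T_t\rho_n$. Then $h[\rho_n(t)]\to F_tf$ narrowly for each $t$, and
\[
\sup_{\tau\le t\le T}\big\|\rho_n(t)-\cA[F_tf]\big\|_1\to0\qquad\text{for all }0<\tau<T<\infty .
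\]
\end{proposition}

\begin{proof}
By \eqref{energy}, the energy of $\rho_n(t)$ is bounded uniformly in $n$ and $t$.

\emph{Step 1: localization.} Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ on $\{|x|\le R\}$. Put $\rho_n^\chi=\chi\rho_n\chi$, and let $V_\chi\in C_c^l$ agree with $V$ near $\supp\chi$. Then
\begin{equation}\label{cut}
\|\rho_n(t)-\rho_n^\chi(t)\|_1\le2\big(\Tr(1-\chi)^2\rho_n(t)\big)^{1/2}\le C/R .
\end{equation}
On integral kernels $Y(x,y)$, the operator $\cL_0$ acts as
\[
\frac{i\hbar}2(\Delta_x-\Delta_y)+D_{qq}(\nabla_x+\nabla_y)^2-(x-y)\cdot\Big(\gamma(\nabla_x-\nabla_y)+\frac{2iD_{pq}}\hbar(\nabla_x+\nabla_y)\Big)-\frac{D_{pp}}{\hbar^2}|x-y|^2 .
\]
By Leibniz' rule we have, for $Y\in\mathcal C$,
\[
\chi(\cL Y)\chi=\cL_0(\chi Y\chi)-\tfrac i\hbar[V_\chi,\chi Y\chi]+\mathcal RY .
\]
Here $\mathcal RY$ is a finite linear combination of terms $\phi_1Y\phi_2$, $\phi_1p_jY\phi_2$ and $\phi_1Yp_j\phi_2$. The functions $\phi_1,\phi_2\in C_c^\infty$ depend only on $\chi$, and in each term one of them is supported in $\supp\nabla\chi$. The coefficients are bounded, because $D_{qq}/\hbar$ and $D_{pq}/\hbar$ are. Since $\|p_j\rho\|_1^2\le\Tr(p_j^2\rho)$ for states, $\|\mathcal R\rho_n(t)\|_1\le C_\chi$.

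Let $A$ have a Schwartz kernel. The above identity expresses $\Tr(\chi A\chi\,\cL Y)$ as the trace of $Y$ against a bounded operator. As $\mathcal C$ is a core, we conclude that
\begin{equation}\label{weak}
\frac d{dt}\Tr(A\rho_n^\chi)=\Tr\big((\cL_0^*A)\rho_n^\chi\big)-\frac i\hbar\Tr\big(A[V_\chi,\rho_n^\chi]\big)+\Tr(A\,\mathcal R\rho_n).
\end{equation}

\emph{Step 2: the weak limit.} This step follows \cite{LP}. For $b(z)=\int\tilde b(\zeta)e^{i\zeta\cdot z}d\zeta$ with $\tilde b\in L^1$, let $\Op(b)=\int\tilde b(\zeta)e_\zeta\,d\zeta$. By dominated convergence, $\Tr(\Op(b)\rho)-\int b\,h[\rho]\,dz\to0$ as $\hbar\to0$, uniformly over states. Similarly, the relation $e^{ik'\cdot q}e_\zeta=e^{-i\hbar k'\cdot\eta/2}e_{\zeta+(k',0)}$ shows that, in operator norm,
\[
\phi_1\Op(b)\phi_2-\Op(\phi_1\phi_2b)\to0,\qquad\tfrac i\hbar[V_\chi,\Op(b)]+\Op(\nabla V_\chi\cdot\nabla_\xi b)\to0,
\]
the latter for $b\in C_c^\infty$. We insert $A=\Op(b)$ in \eqref{weak}, with $b\in C_c^\infty$ supported in $\{|x|<R\}$. The last term tends to zero, and so do $D_{qq}$ and $D_{pq}$.

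The second moments of $h[\rho_n(t)]$ are bounded. By the Arzel\`a-Ascoli theorem, a subsequence therefore converges narrowly, locally uniformly in $t$, to a continuous curve $f_t$ of probability measures. It satisfies $f_0=f$ and
\[
\frac d{dt}\int b\,df_t=\int\big(\xi\cdot\nabla_xb-(\nabla V+2\gamma\xi)\cdot\nabla_\xi b+D_{pp}\Delta_\xi b\big)\,df_t .
\]
The $x$-marginal of $f_t$ is also the narrow limit of the position densities, so $\int(|\xi|^2+U)\,df_t\le C$ by lower semicontinuity. Since $|\nabla V|\le CU$, the coefficients are integrable for $f_t\,dt$ on bounded time intervals. Under this condition, the superposition principle \cite[Theorem 2.5]{Tr} states that the $f_t$ are the marginals of a weak solution of \eqref{lang}. By pathwise uniqueness $f_t=F_tf$, and the whole sequence converges.

\emph{Step 3: the strong limit.} Let $0<\delta\le\min(1,\tau)$ and $t\ge\tau$. The dual of $S_t$ preserves Schwartz kernels, so we may use \eqref{weak} at time $t-r$ with $S_r^*A$ in place of $A$. We integrate over $r\in[0,\delta]$ and take the supremum over $\|A\|\le1$. By \eqref{sm2},
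\[
\|\rho_n^\chi(t)-S_\delta\rho_n^\chi(t-\delta)\|_1\le C_\chi\int_0^\delta\Big(r^{-1/2}+\min\big(\hbar_n^{-1},\hbar_nr^{-3/2}\big)\Big)dr\le C_\chi\big(\delta^{1/2}+\hbar_n^{1/3}\big),
\]
where the integral was split at $r=\hbar_n^{4/3}$. Combining this with \eqref{cut} and \eqref{sm1} gives
\[
\omega(\varepsilon):=\limsup_n\ \sup_{t\ge\tau}\|g_\varepsilon*\rho_n(t)-\rho_n(t)\|_1\le\frac CR+C_\chi\delta^{1/2}+C\varepsilon^{1/2}\delta^{-3/2}.
\]
Choosing first $R$, then $\delta$, then $\varepsilon$, we see that $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Applying $h$ and using lower semicontinuity, we also get $\|g_\varepsilon*F_tf-F_tf\|_1\le\omega(\varepsilon)$ for $t\ge\tau$.

If $t_n\to t$, then by step 2 the probability densities $g_{\varepsilon-\hbar_n}*h[\rho_n(t_n)]$ and $g_\varepsilon*F_{t_n}f$ both converge pointwise to $g_\varepsilon*F_tf$. By Scheff\'e's lemma they converge in $L^1$. In view of \eqref{aw},
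\[
\limsup_n\ \sup_{\tau\le t\le T}\|\rho_n(t)-\cA[F_tf]\|_1\le2\omega(\varepsilon),
\]
and we let $\varepsilon\to0$.
\end{proof}

The second main result now follows.

\begin{theorem}\label{th:unif}
Assume \eqref{A1}, \eqref{A2} and \eqref{A4}. Then \eqref{main} holds with constants $C,\kappa>0$ which depend only on $V$, $\gamma$, $D_{pp}$ and $K_0$. In particular they are independent of $\hbar\in(0,1]$.
\end{theorem}

\begin{proof}
By lemma \ref{le:harris} it suffices to find one pair $(t_1,\vartheta)$ for which \eqref{dob} holds for all admissible parameters. Suppose there is none. Then there are a sequence of parameters, with semigroups $T^{(n)}_t$, and traceless operators $X_n=X_n^*$ such that
\[
\|X_n\|_1=1,\qquad\|X_n\|_W\le4K,\qquad\|T_n^{(n)}X_n\|_1\ge1-1/n .
\]
Since the semigroups are contractions,
\begin{equation}\label{contra}
\|T_t^{(n)}X_n\|_1\to1\qquad\text{for every }t\ge0 .
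\end{equation}
We may assume that the parameters converge.

Suppose first that $\lim\hbar_n>0$. The limiting parameters are then admissible, and the norms $\|\cdot\|_W$ are uniformly equivalent. So $X_n\to X$ in $\cT$ along a subsequence. The generators converge on the common core $\mathcal C$. By the Trotter-Kato theorem \cite[Section III.4]{EN}, $T_t^{(n)}\to T_t$ strongly. Now \eqref{contra} gives $\|T_tX\|_1=1$ for all $t$, which contradicts proposition \ref{pr:stat}.

Suppose next that $\hbar_n\to0$. Splitting $W^{1/2}X_nW^{1/2}$ into its positive and negative parts, we write $X_n=\lambda_n(\rho_n^+-\rho_n^-)$. Here $\frac12\le\lambda_n\le2K$, and the $\rho_n^\pm$ are states of energy at most $8K$. Along a subsequence, $\lambda_n\to\lambda$ and $h[\rho_n^\pm]\to f^\pm$ narrowly. The measure $f=\lambda(f^+-f^-)$ has mass zero, and $\|f\|_1\le\liminf\|h[X_n]\|_1\le1$. By proposition \ref{pr:cl} and \eqref{strict},
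\[
\limsup_n\|T_1^{(n)}X_n\|_1\le\|F_1f\|_1<1,
\]
which contradicts \eqref{contra}.
\end{proof}

From this theorem we deduce that the limits $t\to\infty$ and $\hbar\to0$ commute.

\begin{corollary}
In the situation of proposition \ref{pr:cl}, let $\rho_{\infty,n}$ be the steady states. Then:
\begin{enumerate}
\item $\|\rho_{\infty,n}-\cA[f_\infty]\|_1\to0$, where $f_\infty$ is the classical Gibbs state.
\item $\sup_{t\ge\tau}\|\rho_n(t)-\cA[F_tf]\|_1\to0$ for every $\tau>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The steady states have energy at most $C_1$, so their Husimi functions are tight. By proposition \ref{pr:cl}, every limit point is invariant under $F_t$ and hence equals $f_\infty$. The same proposition then gives claim no.~1.

By theorem \ref{th:unif}, $\|\rho_n(t)-\rho_{\infty,n}\|_1\le Ce^{-\kappa t}$ for all $n$. Applying $h$ and passing to the limit gives $\|F_tf-f_\infty\|_1\le Ce^{-\kappa t}$. Hence
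\[
\limsup_n\ \sup_{t\ge T}\|\rho_n(t)-\cA[F_tf]\|_1\le2Ce^{-\kappa T}.
\]
Proposition \ref{pr:cl} covers the interval $[\tau,T]$, and claim no.~2 follows as $T\to\infty$.
\end{proof}

\textbf{Remark.} The proofs give no value for $\kappa$ and no rate in $\hbar$ in the corollary. For harmonic potentials, the explicit entropy estimates of \cite{SCDM} and \cite{AE} therefore remain more precise. We do not know whether the optimal quantum rate converges to the classical one for general $V$.

\end{document}
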